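\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{On hyperfiniteness of Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary finitely generated group. We prove that the action of $G$ on its Morse boundary induces a hyperfinite equivalence relation. The same holds for its sublinearly Morse boundary $\partial_\kappa G$ as soon as $\kappa(t)=o(t^{1/50})$, a range that contains all powers of the logarithm. This removes the hyperbolicity assumption from the theorem of Marquis and Sabok on boundary actions. For every sublinear function $\kappa$, we show that the action on $\partial_\kappa G$ is hyperfinite almost everywhere with respect to any Borel probability measure.
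\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following problem: does every finitely generated group act on its space of hyperbolic directions with a hyperfinite orbit equivalence relation? Here, an equivalence relation is \emph{hyperfinite} if it is an increasing union of a sequence of Borel equivalence relations with finite classes.

For a hyperbolic group, the space in question is the Gromov boundary. Work of Adams (\cite{Ada94}) and of Connes, Feldman and Weiss (\cite{CFW81}) gives hyperfiniteness outside a null set. Hyperfiniteness on the whole boundary was established for free groups in \cite{DJK94}, for cubulated hyperbolic groups in \cite{HSS20}, and for all hyperbolic groups by Marquis and Sabok (\cite{MS20}; see \cite{NV25} for another proof). Similar results hold for mapping class groups (\cite{PS21}), relatively hyperbolic groups (\cite{Kar25}), suitable actions of acylindrically hyperbolic groups (\cite{Oya24}), and hyperbolic graphs with suitable tree decompositions (\cite{KM26}). All of them concern the boundary of a hyperbolic space on which the group acts.

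In a general finitely generated group $G$, the hyperbolic directions form the \emph{Morse boundary} of Charney--Sultan and Cordes (\cite{CS15}, \cite{Cor17}). It belongs to the family of \emph{sublinearly Morse boundaries} $\partial_\kappa G$ of Qing, Rafi and Tiozzo (\cite{QR22}, \cite{QRT24}), indexed by sublinear functions $\kappa$, where it corresponds to $\kappa\equiv1$. Logarithmic functions are of particular interest: for finitely supported random walks, $\partial_\kappa G$ models the Poisson boundary of relatively hyperbolic groups when $\kappa$ grows like $\log t$, and that of mapping class groups when $\kappa$ grows like a suitable power of $\log t$ (\cite{QRT24}). We equip $\partial_\kappa G$ with the standard Borel structure that it inherits from the space of geodesic rays (see \S\ref{subsection:Morse}). Our main result reads as follows.

\begin{thmintro}\label{thmintro:main}
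Let $G$ be a finitely generated group, and assume that $\kappa(t)=o(t^{1/50})$. Then the orbit equivalence relation of $G$ on $\partial_\kappa G$ is hyperfinite.
\end{thmintro}

To our knowledge, this was open even for $\kappa\equiv 1$, so we state that case separately.

\begin{corintro}\label{corintro:Morse}
The action of any finitely generated group on its Morse boundary is hyperfinite.
\end{corintro}

For hyperbolic groups, Corollary~\ref{corintro:Morse} is the main theorem of \cite{MS20}. It also applies to groups that have Morse elements but no non-abelian free subgroup, such as the torsion-free Tarski monsters of \cite{OOS09}, which are not acylindrically hyperbolic.

We do not know whether Theorem~\ref{thmintro:main} holds for every sublinear function. In that generality, we obtain its measured version.

\begin{thmintro}\label{thmintro:measure}
Let $G$ be a finitely generated group and let $\kappa$ be any sublinear function. Then for every Borel probability measure on $\partial_\kappa G$, the action of $G$ is hyperfinite on some invariant conull Borel set.
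\end{thmintro}

Let us outline the proof of Theorem~\ref{thmintro:main}. Geodesic rays towards $\xi\in\partial_\kappa G$ that start in a ball of radius $r$ are funnelled into a tube of radius about $\kappa(r)$. When $\kappa$ is bounded, so is the size of a cross-section of this tube, as in the hyperbolic case. In general, a cross-section may contain exponentially many vertices in terms of $\kappa(r)$, which is too many already for the logarithm. We therefore cut the tube into very thin horospherical slices, and show that these slices are cliques in a Borel graph whose balls are small. Clustering in that graph reduces the size of a cross-section from exponential to polynomial in the radius of the tube. We conclude with a criterion of the kind introduced in \cite{CJMST23} and extended by Greb\'ik, Marks, Rozho\v{n} and Shinko (\cite{GMRS26}): Borel dimension that grows slowly with the scale forces hyperfiniteness.

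\section{Preliminaries}\label{section:Preliminaries}

\subsection{Borel graphs and equivalence relations}
We refer to \cite{JKL02} and \cite{KST99} for background on the following notions.

Let $Y$ be a standard Borel space, on which we fix a Borel linear order. A {\bf Borel graph} on $Y$ is a graph whose edge set is Borel in $Y^2$. Its path metric takes the value $\infty$ between distinct components, and $B(y,R)$ denotes the closed ball of radius $R$ around $y$. A map $f\co Y\to Y$ has {\bf displacement} at most $R$ if $f(y)\in B(y,R)$ for all $y$. All our graphs have bounded degree, so that quantifying over a ball, or taking the least point of a ball with a given Borel property, is a Borel operation by the Lusin--Novikov theorem.

We will use three classical facts.
\begin{enumerate}
\item[(F1)] A Borel graph of bounded degree has a proper Borel colouring with finitely many colours (\cite{KST99}).
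\item[(F2)] Let $E$ be a Borel equivalence relation on $Y$ with countable classes. Suppose that there are Borel maps $\varphi_n\co Y\to Y$ such that $xEy$ if and only if $\varphi_n(x)=\varphi_n(y)$ for all large $n$. Then $E$ is hyperfinite (\cite[Theorem~5.1]{DJK94}).
\item[(F3)] Let $E$ be a Borel equivalence relation on $Y$ with countable classes. Suppose that there are probability measures $\lambda_n^x$ on the class of $x$, depending in a Borel way on $x$, such that $\|\lambda_n^x-\lambda_n^y\|_1\to0$ whenever $xEy$. Then for every Borel probability measure on $Y$, the relation $E$ is hyperfinite on an invariant conull Borel set (\cite{CFW81}, see \cite[\S2]{JKL02}).
\end{enumerate}

\subsection{Sublinearly Morse boundaries}\label{subsection:Morse}
Our source for these boundaries is \cite{QRT24}.

Throughout, $G$ is a group with a finite symmetric generating set $S$ and left-invariant word metric $d$. Thus a ball of radius $R$ in $G$ has at most $(|S|+1)^R$ elements. We fix a {\bf sublinear function}, by which we mean a nondecreasing concave function $\kappa\co[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. Concavity yields $\kappa(ct)\leq c\kappa(t)$ for $c\geq1$.

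A {\bf ray} is an isometric embedding $a\co\NN\to G$, and its {\bf origin} is $a(0)$. The set of rays carries the topology of pointwise convergence. Two rays are {\bf equivalent}, written $a\sim b$, if $d(a(j),b(j))/j\to0$. If $a$ has origin $o$, the triangle inequality gives
\begin{equation}\label{eqn:level}
d\big(w,a(d(o,w))\big)\leq 2\,d(w,a)\quad\textrm{for all $w\in G$.}
\end{equation}

A ray $a$ with origin $o$ is {\bf $\kappa$-Morse} if for all $q,Q$ there is some $N\in\NN$ such that every point $w$ of every $(q,Q)$-quasi-geodesic with endpoints on $a$ satisfies
\begin{equation}\label{eqn:Morse}
d(w,a)\leq N\kappa(d(o,w)).
\end{equation}
This is one of the two equivalent definitions in \cite[\S3]{QRT24}. The boundary $\partial_\kappa G$ can be identified with the set of equivalence classes of $\kappa$-Morse rays with origin $1$, and for such rays being $\kappa$-Morse only depends on the class (\cite[\S\S3--4]{QRT24}).

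It is convenient to work in a possibly larger space. Call an edge path $(p_i)$ {\bf efficient} if $|i-j|\leq3\,d(p_i,p_j)$ for all $i,j$. Call a ray $a$ {\bf $N$-stable} if \eqref{eqn:Morse} holds for every vertex $w$ of every efficient path with endpoints on $a$. Let $\RRR$ be the set of rays, with any origin, that are equivalent to an $N$-stable ray for some $N\geq1$, and set
$$Y:=\RRR/\!\sim.$$
The group $G$ acts on $Y$ by left translation, and $\partial_\kappa G$ is an invariant subset of $Y$. We declare a subset of $Y$ to be Borel if its preimage in $\RRR$ is Borel.

Stability will only enter our arguments through the next lemma, which is a standard surgery on quasi-geodesics.

\begin{lemma}\label{lemma:funnel}
Let $a$ be an $N$-stable ray with origin $o$. Let $b$ be either a ray equivalent to $a$, or a finite geodesic ending on $a$. Then
$$d(b(j),a)\leq N\kappa\big(d(o,b(j))\big)\quad\textrm{whenever $j\geq 2\,d(b(0),a)$.}$$
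\end{lemma}
\begin{proof}
Let $u$ be a vertex of $a$ closest to $b(0)$, and let $b(i)$ be a vertex of $b$ closest to $u$. Then $i\leq2\,d(b(0),a)\leq j$. If $b$ is finite, let $v=b(i')$ be its last vertex. If $b$ is a ray, let $v=a(t)$ for some large $t$, and let $b(i')$ be a vertex of $b$ closest to $v$. In that case $d(v,b(i'))=o(t)$ and $i'=t+o(t)$, so we may assume that $i'\geq j$ and that
$$i'-i\geq2\big(d(u,b(i))+d(v,b(i'))\big).$$
Concatenate a geodesic from $u$ to $b(i)$, the part of $b$ from $b(i)$ to $b(i')$, and a geodesic from $b(i')$ to $v$. It suffices to check that this path is efficient.

Let $x$ lie on the first piece and $y$ on the second. Since $b(i)$ is a vertex of $b$ closest to $x$, we have $d(x,b(i))\leq d(x,y)$, and hence $d(b(i),y)\leq2\,d(x,y)$. The subpath from $x$ to $y$ thus has length at most $3\,d(x,y)$. The second and third pieces are treated alike, and this settles the case where $b$ is finite. If $b$ is a ray and $x,y$ lie on the first and third piece, the subpath has length at most $\frac32(i'-i)$, whereas $d(x,y)\geq\frac12(i'-i)$.
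\end{proof}

\begin{lemma}\label{lemma:selection}
The Borel space $Y$ is standard, and there is a Borel map assigning to each $\xi\in Y$ a ray $\gamma_\xi\in\xi$ with origin $1$. Moreover, $\partial_\kappa G$ is Borel in $Y$.
\end{lemma}
\begin{proof}
Let $a,b$ be as in Lemma~\ref{lemma:funnel} and set $e:=d(o,b(0))$. Then
\begin{equation}\label{eqn:uniform}
d(a(j),b(j))\leq2N\kappa(j+e)+5e\quad\textrm{for all $j$.}
\end{equation}
Indeed, this follows from that lemma and \eqref{eqn:level} if $j\geq2e$, and from the triangle inequality otherwise. Conversely, any ray $b$ satisfying \eqref{eqn:uniform} is equivalent to $a$. The rays with origin $1$ that are equivalent to $a$ therefore form a compact set. It is nonempty, as it contains any limit of geodesics from $1$ to $a(t)$ with $t\to\infty$. Ordering $S$ and reading paths as words, we may thus define $\gamma_\xi$ as the lexicographically least ray in $\xi$ with origin $1$.

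Being $N$-stable is a closed condition. By \eqref{eqn:uniform}, the triples $(a,b,b')$ of pairwise equivalent rays with origins in $B(1,N)$ and with $a$ being $N$-stable thus form a compact set. Taking projections and the union over $N$, we see that $\RRR$ is $\sigma$-compact. The same holds, for each finite path $p$ starting at $1$, for the set $\RRR_p$ of $b\in\RRR$ that are equivalent to a ray extending $p$. The initial segment of length $j$ of $\gamma_{[b]}$ is the least $p$ of length $j$ with $b\in\RRR_p$. Hence $b\mapsto\gamma_{[b]}$ is Borel, and $Y$ is Borel isomorphic to the set of fixed points of this map.

Finally, the $\kappa$-Morse rays form a countable intersection of countable unions of closed sets, and $\xi\in\partial_\kappa G$ if and only if $\gamma_\xi$ is $\kappa$-Morse.
\end{proof}

It is thus enough to prove Theorems~\ref{thmintro:main} and \ref{thmintro:measure} with $Y$ in place of $\partial_\kappa G$. For $z\in G$, $\xi\in Y$ and $j\in\NN$, we set
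$$z[j]=z[j]_\xi:=z\,\gamma_{z^{-1}\xi}(j).$$
Then $j\mapsto z[j]$ is a ray in $\xi$ with origin $z$, and $(gz)[j]_{g\xi}=g\cdot z[j]_\xi$ for all $g\in G$.

\section{Maps of bounded displacement in Borel graphs}\label{section:Borel}

In this section, $Z$ denotes a standard Borel space equipped with a Borel graph of bounded degree, whose path metric we also denote by $d$. We collect three statements about such graphs.

The first one provides markers along the orbits of a map. Its proof is the argument of Chv\'atal and Lov\'asz for the existence of semi-kernels (\cite{CL74}).

\begin{lemma}\label{lemma:markers}
Let $f\co Z\to Z$ be a Borel map of bounded displacement, and let $r\geq1$. Then there is a Borel set $M\subseteq Z$ such that, for each $y\in Z$, the set $\{y,f(y),\dots,f^{2r}(y)\}$ meets $M$, while $\{y,f(y),\dots,f^{r}(y)\}$ contains at most one point of $M$.
\end{lemma}
\begin{proof}
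Draw an arrow from $y$ to $y'\neq y$ if $y'=f^i(y)$ for some $i\in\{1,\dots,r\}$. Call a set independent if no arrow joins two of its points. By (F1), $Z$ is a finite union of independent Borel sets. It thus suffices to prove, by induction on $k$, that any union $A$ of $k$ independent Borel sets contains an independent Borel set $M$ that can be reached from each point of $A$ along at most two arrows.

This is trivial for $k=0$. Otherwise, let $A_1$ be one of the $k$ sets, and let $A'$ be the set of points of $A\setminus A_1$ sending no arrow to $A_1$. Let $M'\subseteq A'$ be given by induction. Let $M$ consist of $M'$ and of the points of $A_1$ sending no arrow to $M'$. Then $M$ is independent. It can be reached from each point of $A_1$ along at most one arrow, and hence from each point of $A$ along at most two.
\end{proof}

The second statement is the ball carving procedure of \cite{AP90} and \cite{LS93}; see \cite{BY25} for its use in the Borel setting.

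\begin{lemma}\label{lemma:carving}
Let $m\geq1$ be an integer, and let $Z'$ be the set of $y\in Z$ such that $|B(y,2m(m+1))|\leq2^m$. Then there is a Borel map $\theta\co Z\to Z$ of displacement at most $m$ that takes at most $m+1$ values on each clique contained in $Z'$.
\end{lemma}
\begin{proof}
Letting $\theta$ be the identity outside $Z'$ and passing to the induced subgraph, we may assume that $Z'=Z$. By (F1), there is a finite Borel colouring of $Z$ in which distinct points of the same colour are at distance more than $2m$.

We describe a \emph{round}, performed on a Borel set $A$. We go through the colours in turn, keeping track of a set $A^*$ that initially equals $A$. For each $c\in A^*$ of the current colour, let $j$ be least such that
$$|A^*\cap B(c,j+1)|\leq2\,|A^*\cap B(c,j)|.$$
Then $j<m$, because $|B(c,m)|\leq2^m$. Call $A^*\cap B(c,j+1)$ a \emph{cell} and $A^*\cap B(c,j)$ its \emph{kernel}, and let $\theta$ take the value $c$ on this kernel. The cells of the current colour are disjoint. We remove them from $A^*$ and pass to the next colour.

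At the end of the round, the cells partition $A$. No edge joins two distinct kernels, since a cell contains all neighbours of its kernel that were still in $A^*$ when it was created. Let $A'$ be the set of points of $A$ lying in no kernel. Each cell has diameter at most $2m$, and at most half of its points are in $A'$. Hence
$$|A'\cap B(y,R)|\leq\tfrac12|A\cap B(y,R+2m)|\quad\textrm{for all $y\in Z$ and $R\geq0$.}$$
Perform $m+1$ rounds, starting from $A=Z$ and replacing $A$ with $A'$ each time. The set left at the end meets each singleton $\{y\}$ in at most $2^{-m-1}|B(y,2m(m+1))|<1$ points. Thus $\theta$ is defined everywhere. As a clique meets at most one kernel per round, the lemma follows.
\end{proof}

The third statement is our criterion for hyperfiniteness. It is a variant of the principle of \cite{GMRS26} recalled in the introduction. We need its hypothesis to hold only from a scale on that depends on the point, so we give a direct proof.

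\begin{prop}\label{prop:criterion}
Let $D_0\geq20$ be an integer, and set $D_{n+1}:=D_n^2$. Assume that there are Borel maps $\pi_n\co Z\to Z$ of displacement at most $D_n^{10}$ such that, for each $x\in Z$,
$$|\pi_n(B(x,D_n^9))|\leq D_n\quad\textrm{for all large enough $n$.}$$
Then the connectedness relation of $Z$ is hyperfinite.
\end{prop}
\begin{proof}
Fix $n$ and write $D=D_n$. For $k\in\{0,\dots,D\}$, set $F_k(u):=\pi_n(B(u,kD^8))$. For $k\geq1$, set $U_k:=\{u\in Z \ | \ F_{k-1}(u)=F_k(u)\}$. If $u,u'\in U_k$ and $d(u,u')\leq D^8$, then $F_k(u)=F_{k-1}(u)\subseteq F_k(u')$. By symmetry,
\begin{equation}\label{eqn:constant}
F_k(u)=F_k(u')\quad\textrm{for all $u,u'\in U_k$ with $d(u,u')\leq D^8$.}
\end{equation}

We define a Borel map $\Psi_n\co Z^{D+1}\to Z^{D^2+1}$, sending $(w_0,\dots,w_D)$ to $(w'_0,\dots,w'_{D^2})$, as follows. Given $j\in\{0,\dots,D^2\}$, let $k\in\{1,\dots,D\}$ be least such that
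\begin{equation}\label{eqn:threshold}
d(w_k,U_k)\leq6(j+1)D^5.
\end{equation}
Let $u$ be the least among the points of $U_k$ closest to $w_k$, and let $w'_j$ be the least point of $F_k(u)$. If there is no such $k$, set $w'_j:=w_0$.

For $x\in Z$, set $W^0(x):=(x,\dots,x)\in Z^{D_0+1}$ and $W^{n+1}(x):=\Psi_n(W^n(x))$. By induction, every entry of $W^n(x)$ is at distance at most $2D_n^5$ from $x$, because
$$2D^5+6(D^2+1)D^5+D^9+D^{10}\leq2D^{10}.$$
Let $\varphi_n(x)$ be the entry of index $0$ of $W^n(x)$. It lies in the component of $x$. By (F2), it remains to show that if $d(x,y)<\infty$, then $\varphi_n(x)=\varphi_n(y)$ for all large $n$.

Let $h_n$ be the number of indices at which $W^n(x)=(w_k)$ and $W^n(y)=(v_k)$ differ. Take $n$ so large that $d(x,y)\leq D^5$ and $|F_D(x)|\leq D$, where $D=D_n$. Two consecutive terms of the chain of nonempty sets $F_0(x)\subseteq\dots\subseteq F_D(x)$ then coincide, so that $x\in U_k$ for some $k$. All entries of both tuples are at distance at most $3D^5$ from $x$. Hence \eqref{eqn:threshold} has a solution $k$ for each $j$ and for both tuples.

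Say that $k\geq1$ \emph{splits} $j$ if \eqref{eqn:threshold} holds for exactly one of $w_k$ and $v_k$. In that case $w_k\neq v_k$. Since $d(w_k,v_k)\leq5D^5$, each $k$ splits at most one $j$. On the other hand, if no $k$ splits $j$, then the same $k$ is selected for both tuples. The corresponding points $u,u'\in U_k$ satisfy
$$d(u,u')\leq12(D^2+1)D^5+5D^5\leq D^8,$$
and hence $w'_j=v'_j$ by \eqref{eqn:constant}. We conclude that
$$h_{n+1}\leq|\{k\geq1 \ | \ w_k\neq v_k\}|.$$
Thus, for all large $n$, we have $h_{n+1}\leq h_n$, with strict inequality if $\varphi_n(x)\neq\varphi_n(y)$. The latter can therefore only happen finitely many times, as desired.
\end{proof}

\section{Averaging along geodesic rays}\label{section:averaging}

We return to the space $Y$ of \S\ref{subsection:Morse}, with $\kappa$ an arbitrary sublinear function. In this section, we attach to each $x\in G$ and $\xi\in Y$ a probability measure located far away in the direction of $\xi$, and depending very little on $x$. The construction is the usual proof of boundary amenability for hyperbolic graphs (see \cite{Kai04}).

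Let $T\geq1$ be an integer. For $x\in G$, $\xi\in Y$ and $s\in\NN$, set
$$A(x,s):=\{z[j]_\xi \ | \ d(x,z)\leq s,\ j\in\NN,\ |d(x,z[j]_\xi)-10T|\leq s\}.$$
This finite set contains $x[10T]$ and increases with $s$. Let $\mu_x=\mu^T_{x,\xi}$ be the average, over $s\in\{0,\dots,T-1\}$, of the uniform probability measures on the sets $A(x,s)$. It is Borel in $\xi$, and $\mu^T_{gx,g\xi}=g\mu^T_{x,\xi}$ for all $g\in G$.

\begin{lemma}\label{lemma:Reiter}
Let $a\in\xi$ be an $N$-stable ray with origin $o$, and set $\omega:=N\kappa(12T)$. Let $x\in B(o,T)$. Then the following assertions hold:
\begin{enumerate}
\item Each $w\in A(x,T)$ satisfies $8T\leq d(o,w)\leq12T$ and $d(w,a)\leq\omega$.
\item If $d(x,y)=1$, then
$$\|\mu_x-\mu_y\|_1\leq\frac{2+4\log(12T+1)+8\omega\log(|S|+1)}{T}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The bounds on $d(o,w)$ are clear. Write $w=z[j]$ with $d(x,z)\leq T$. Then $j\geq8T$ and $d(z,a)\leq2T$, so that Lemma~\ref{lemma:funnel} applies.

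(2) Set $\alpha_s:=|A(x,s)|$. By (1) and \eqref{eqn:level}, we have $\alpha_T\leq(12T+1)(|S|+1)^{2\omega}$. For $s\geq1$, both $A(x,s)$ and $A(y,s)$ contain $A(x,s-1)$ and are contained in $A(x,s+1)$. The $\ell^1$-distance between their uniform measures is thus at most
$$2\big(1-\alpha_{s-1}/\alpha_{s+1}\big)\leq2\log(\alpha_{s+1}/\alpha_{s-1}).$$
The sum of these bounds over $s=1,\dots,T-1$ is at most $4\log\alpha_T$, and the term $s=0$ contributes at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:measure}]
Let $\lambda_T^\xi$ be the image of $\mu^T_{1,\xi}$ under the map $w\mapsto w^{-1}\xi$. By equivariance, $\lambda_T^{x^{-1}\xi}$ is the image of $\mu^T_{x,\xi}$ under the same map. Since $\kappa$ is sublinear, Lemma~\ref{lemma:Reiter}(2) yields $\|\mu^T_{1,\xi}-\mu^T_{x,\xi}\|_1\to0$ as $T\to\infty$, for all $x$ and $\xi$. The theorem now follows from (F3).
\end{proof}

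\section{Horospherical graphs}\label{section:horospherical}

From now on, we assume that $\kappa(t)=o(t^{1/50})$. Unless stated otherwise, balls and displacements in $Y$ refer to the Schreier graph of $(G,S)$, so that $B(\xi,R)=\{z^{-1}\xi \ | \ z\in B(1,R)\}$.

All objects of this section depend on an integer $\sigma\geq2$, through the parameters
$$T:=\sigma^{50},\quad r:=\sigma^{45},\quad m:=\lceil\sigma\log^2\sigma\rceil,\quad \ell:=2m(m+1),\quad\delta:=\sigma^{-3/2}.$$
For $\xi\in Y$ and $x,y\in G$, we set
$$\beta(x,y)=\beta_\xi(x,y):=\sum_{w\in G}\mu^T_{x,\xi}(w)\,\big(d(x,w)-d(y,w)\big).$$
This is a substitute for the Busemann cocycle at $\xi$. As in the work of Mineyev and Yu on hyperbolic groups (\cite{MY02}), averaging makes it much more accurate than a plain difference of distances.

Call $x\in G$ {\bf contracting} for $\xi$ if
$$d(x[j],y[j])\leq2\sigma\implies d(x[j+10\sigma],y[j+10\sigma])\leq\sigma$$
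for all $j\leq\sigma^2$ and all $y\in B(x,\sigma^4)$ with $|\beta(x,y)|\leq\sigma/2$. The {\bf horospherical graph} $\HHH_\xi$ has vertex set $G$, and distinct $x,y\in G$ are adjacent if both are contracting and
$$d(x,y)\leq\sigma,\qquad|\beta(x,y)|\leq\delta,\qquad|\beta(y,x)|\leq\delta.$$

For the next three lemmas, we fix $\xi\in Y$ and an $N$-stable ray $a\in\xi$ with origin $o$. The lemmas hold for all $\sigma$ that are large enough in terms of $a$ and $N$. We set
$$\omega:=N\kappa(12T),\qquad\Lambda:=\{x\in B(o,T) \ | \ d(x,a)\leq\omega\},\qquad\tau(x):=\beta(o,x).$$
Our assumption on $\kappa$ means that $\omega=o(\sigma)$. The function $\tau$ is $1$-Lipschitz and vanishes at $o$. We first check that it measures progress towards $\xi$.

\begin{lemma}\label{lemma:time}
For $\sigma$ large enough, the following assertions hold:
\begin{enumerate}
\item If $x\in B(o,7r)$ and $y\in G$, then $|\beta(x,y)-(\tau(y)-\tau(x))|\leq7\sigma^{-4}d(x,y)$.
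\item If $z\in B(o,T)$ and $j\leq T$, then $|\tau(z[j])-\tau(z)-j|\leq8\omega$.
\item If $x,y\in\Lambda$, then $|\tau(x)-d(o,x)|\leq4\omega$ and $d(x,y)\leq|\tau(x)-\tau(y)|+12\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The left-hand side is at most $\|\mu_x-\mu_o\|_1\,d(x,y)$. The bound in Lemma~\ref{lemma:Reiter}(2) is at most $\sigma/T$ for large $\sigma$. Summing it along a geodesic from $o$ to $x$ gives $\|\mu_x-\mu_o\|_1\leq7r\sigma/T=7\sigma^{-4}$.

For the other assertions, let $w$ be in the support of $\mu_o$ and set $t:=d(o,w)$. Then $8T\leq t\leq12T$ and $d(w,a(t))\leq2\omega$, by Lemma~\ref{lemma:Reiter}(1) and \eqref{eqn:level}.

(2) There is some $i$ with $d(o,z[i])=t$, and necessarily $i\geq7T$. By Lemma~\ref{lemma:funnel} and \eqref{eqn:level}, we have $d(z[i],a(t))\leq2\omega$, and hence $d(z[i],w)\leq4\omega$. It follows that $|d(z,w)-d(z[j],w)-j|\leq8\omega$. We then average over $w$.

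(3) By \eqref{eqn:level}, the distance $d(x,w)$ differs from $t-d(o,x)$ by at most $4\omega$. Averaging over $w$ gives the first inequality. The second one follows, since $d(x,y)\leq|d(o,x)-d(o,y)|+4\omega$, again by \eqref{eqn:level}.
\end{proof}

Thin slices of the tube $\Lambda$ are cliques of the horospherical graph.

\begin{lemma}\label{lemma:cliques}
For $\sigma$ large enough, any distinct $x,x'\in\Lambda\cap B(o,7r)$ with $|\tau(x)-\tau(x')|\leq\delta/2$ are adjacent in $\HHH_\xi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:time}(3), we have $d(x,x')\leq\sigma$. By Lemma~\ref{lemma:time}(1), both $|\beta(x,x')|$ and $|\beta(x',x)|$ are then at most $\delta/2+7\sigma^{-3}\leq\delta$. It remains to see that each $x\in\Lambda\cap B(o,7r)$ is contracting.

Let $j\leq\sigma^2$ and $y\in B(x,\sigma^4)$ be such that $|\beta(x,y)|\leq\sigma/2$ and $d(x[j],y[j])\leq2\sigma$, and set $j':=j+10\sigma$. All points considered below lie in $B(o,T)$. We have $d(x[j],a)\leq3\omega$: this is clear if $j<2\omega$, and follows from Lemma~\ref{lemma:funnel} otherwise. Hence both $x[j]$ and $y[j]$ are at distance at most $3\sigma$ from $a$. Applying Lemma~\ref{lemma:funnel} to the rays $i\mapsto x[j+i]$ and $i\mapsto y[j+i]$, we find that $x[j'],y[j']\in\Lambda$. On the other hand, $|\tau(x)-\tau(y)|\leq\sigma/2+7$ by Lemma~\ref{lemma:time}(1). Assertions (2) and (3) of that lemma now yield
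$$d(x[j'],y[j'])\leq\sigma/2+7+16\omega+12\omega\leq\sigma.\qedhere$$
\end{proof}

The next lemma is the key point. A path of length $\ell$ in $\HHH_\xi$ could a priori travel a distance $\ell\sigma$ in $G$. Since it stays close to a level set of $\tau$, it only travels a distance of order $\sigma\log\ell$, just as a path on a horosphere in hyperbolic space.

\begin{lemma}\label{lemma:growth}
For $\sigma$ large enough and $x_0\in B(o,7r-\sigma^4)$, the ball of radius $\ell$ around $x_0$ in $\HHH_\xi$ has at most $2^m$ elements.
\end{lemma}
\begin{proof}
Let $(x_0,\dots,x_p)$ be a path in $\HHH_\xi$ with $1\leq p\leq\ell$. Its vertices are contracting and at mutual distance at most $\ell\sigma\leq\sigma^4$ in $G$. In particular, they lie in $B(o,7r)$. By Lemma~\ref{lemma:time}(1), we have $|\tau(x_{i+1})-\tau(x_i)|\leq2\delta$ for all $i$, and then
$$|\beta(x_i,x_j)|\leq2\ell\delta+7\leq\sigma/2\quad\textrm{for all $i,j$,}$$
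as $\ell\delta=O(\sigma^{1/2}\log^4\sigma)$.

Set $K:=\lceil\log_2\ell\rceil$, so that $10\sigma K\leq\sigma^2$. We claim that for each $k\in\{0,\dots,K\}$,
$$d\big(x_i[10\sigma k],x_j[10\sigma k]\big)\leq\sigma\quad\textrm{whenever $|i-j|\leq2^k$.}$$
For $k=0$, this holds by definition of $\HHH_\xi$. Assume that it holds for some $k<K$, and let $|i-j|\leq2^{k+1}$. Using an index halfway between $i$ and $j$, we get $d(x_i[10\sigma k],x_j[10\sigma k])\leq2\sigma$. As $x_i$ is contracting, the claim follows for $k+1$.

Taking $k=K$, we obtain $d(x_0,x_p)\leq20\sigma K+\sigma=O(\sigma\log\sigma)$. The ball in the statement thus has at most $(|S|+1)^{O(\sigma\log\sigma)}\leq2^m$ elements.
\end{proof}

We can now construct the maps required by Proposition~\ref{prop:criterion}.

\begin{prop}\label{prop:projection}
For each large enough integer $\sigma$ there is a Borel map $\pi^\sigma\co Y\to Y$ of displacement at most $\sigma^{50}$, such that for every $\xi\in Y$,
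$$|\pi^\sigma(B(\xi,\sigma^{45}))|\leq\sigma^5$$
as soon as $\sigma$ is large enough in terms of $\xi$.
\end{prop}
\begin{proof}
Let $\HHH$ be the graph on $Y$ in which two distinct points are adjacent if they have the form $x^{-1}\xi$ and $y^{-1}\xi$ for some $\xi\in Y$ and some edge $\{x,y\}$ of $\HHH_\xi$. The assignment $\xi\mapsto\HHH_\xi$ is Borel and $G$-equivariant. Hence $\HHH$ is a Borel graph of bounded degree, and $x\mapsto x^{-1}\xi$ maps balls of $\HHH_\xi$ onto balls of $\HHH$ of the same radius, and cliques onto cliques. Let $\theta\co Y\to Y$ be obtained by applying Lemma~\ref{lemma:carving} to $\HHH$ and $m$. Its displacement in the Schreier graph is at most $m\sigma$.

For $L\in\NN$, define $J_L\co Y\to Y$ by $J_L(\eta):=\gamma_\eta(L)^{-1}\eta$, so that
$$J_L(z^{-1}\xi)=(z[L]_\xi)^{-1}\xi\quad\textrm{for all $z\in G$ and $\xi\in Y$.}$$
Set $f:=J_{3m\sigma}\circ\theta$, and let $M\subseteq Y$ be obtained by applying Lemma~\ref{lemma:markers} to $f$ and $r$. We define
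$$\pi^\sigma(\eta):=f^i(J_{4r}(\eta)),$$
where $i\geq7r$ is least such that this point lies in $M$. Then $i\leq9r$. The map $\pi^\sigma$ is Borel, and its displacement is at most $4r+36rm\sigma$, which is at most $\sigma^{50}$ for large $\sigma$.

Now fix $\xi\in Y$, let $a,o,\omega,\Lambda,\tau$ be as above, and let $\sigma$ be large; in particular, $d(1,o)\leq r$. Consider the cross-section
$$\Sigma:=\{x\in\Lambda \ | \ 6r\leq\tau(x)\leq6r+4m\sigma\}$$
and the set $P:=\{f(x^{-1}\xi) \ | \ x\in\Sigma\}$. By Lemma~\ref{lemma:time}(3), we have $\Sigma\subseteq B(o,7r-\sigma^4)$. By Lemma~\ref{lemma:cliques}, the set $\Sigma$ is a union of at most $8m\sigma/\delta+1$ cliques of $\HHH_\xi$. By Lemmas~\ref{lemma:growth} and \ref{lemma:carving}, the map $\theta$ takes at most $m+1$ values on the image in $Y$ of each of them. Hence
$$|P|\leq(m+1)(8m\sigma^{5/2}+1)=O(\sigma^{9/2}\log^4\sigma).$$

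Let $z\in B(1,r)$. We claim that $f^i(J_{4r}(z^{-1}\xi))\in P$ for some $i\leq7r$. Set $z_0:=z[4r]$, so that $J_{4r}(z^{-1}\xi)=z_0^{-1}\xi$. Since $d(o,z)\leq2r$, Lemma~\ref{lemma:funnel} gives $z_0\in\Lambda$. Moreover, $\tau(z_0)\leq d(o,z_0)\leq6r$, and $\tau(z_0)\geq2r-8\omega\geq0$ by Lemma~\ref{lemma:time}(2).

Suppose that $z_i\in\Lambda$ has been constructed and that $\tau(z_i)<6r$, so that $d(o,z_i)\leq6r+4\omega$. Write $\theta(z_i^{-1}\xi)=y^{-1}\xi$ with $d(z_i,y)\leq m\sigma$, and set $z_{i+1}:=y[3m\sigma]$. Then $f(z_i^{-1}\xi)=z_{i+1}^{-1}\xi$. Since $2\,d(y,a)\leq2(m\sigma+\omega)\leq3m\sigma$, Lemma~\ref{lemma:funnel} gives $z_{i+1}\in\Lambda$. As $\tau$ is $1$-Lipschitz, Lemma~\ref{lemma:time}(2) also yields
$$1\leq2m\sigma-8\omega\leq\tau(z_{i+1})-\tau(z_i)\leq4m\sigma.$$
After at most $6r$ steps, we thus reach some $z_i\in\Sigma$. One more application of $f$ proves the claim.

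By the claim, each point of $\pi^\sigma(B(\xi,r))$ belongs to $M\cap\{\zeta,f(\zeta),\dots,f^{9r}(\zeta)\}$ for some $\zeta\in P$. By Lemma~\ref{lemma:markers}, each of these sets has at most $9$ elements. Hence $|\pi^\sigma(B(\xi,r))|\leq9|P|\leq\sigma^5$ for large $\sigma$.
\end{proof}

Since $\partial_\kappa G$ is an invariant Borel subset of $Y$, Theorem~\ref{thmintro:main} and Corollary~\ref{corintro:Morse} are consequences of the following theorem.

\begin{theorem}
Assume that $\kappa(t)=o(t^{1/50})$. Then the orbit equivalence relation of $G$ on $Y$ is hyperfinite.
\end{theorem}
\begin{proof}
Choose $\sigma_0\geq2$ such that $\pi^\sigma$ is defined for all $\sigma\geq\sigma_0$. Set $\sigma_{n+1}:=\sigma_n^2$ and $D_n:=\sigma_n^5$. By Proposition~\ref{prop:projection}, the maps $\pi_n:=\pi^{\sigma_n}$ satisfy the hypotheses of Proposition~\ref{prop:criterion} for the Schreier graph on $Y$, whose components are the $G$-orbits.
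\end{proof}

\begin{remark}
We have not tried to optimise the exponent $1/50$. The method does not reach all sublinear functions, however. Proposition~\ref{prop:criterion} requires the number of images of a ball of radius $r$ to be at most a small power of $r$, whereas our bound on that number is a power of the radius of the tube $\Lambda$.
\end{remark}

\begin{thebibliography}{CJMST23}

\bibitem[Ada94]{Ada94}
S.~Adams, \emph{Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups}, Topology \textbf{33} (1994), 765--783.

\bibitem[AP90]{AP90}
B.~Awerbuch and D.~Peleg, \emph{Sparse partitions}, 31st Annual Symposium on Foundations of Computer Science, IEEE, 1990, 503--513.

\bibitem[BY25]{BY25}
A.~Bernshteyn and J.~Yu, \emph{Large-scale geometry of Borel graphs of polynomial growth}, Adv. Math. \textbf{473} (2025), 110290.

\bibitem[CS15]{CS15}
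R.~Charney and H.~Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. \textbf{8} (2015), 93--117.

\bibitem[CL74]{CL74}
V.~Chv\'atal and L.~Lov\'asz, \emph{Every directed graph has a semi-kernel}, Hypergraph Seminar, Lecture Notes in Math., vol.~411, Springer, 1974, p.~175.

\bibitem[CJMST23]{CJMST23}
C.~Conley, S.~Jackson, A.~Marks, B.~Seward and R.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem[CFW81]{CFW81}
A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem[Cor17]{Cor17}
M.~Cordes, \emph{Morse boundaries of proper geodesic metric spaces}, Groups Geom. Dyn. \textbf{11} (2017), 1281--1306.

\bibitem[DJK94]{DJK94}
R.~Dougherty, S.~Jackson and A.~S.~Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

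\bibitem[GMRS26]{GMRS26}
J.~Greb\'ik, A.~S.~Marks, V.~Rozho\v{n} and F.~Shinko, \emph{Borel dimension growth and hyperfiniteness}, preprint (2026), arXiv:2608.22565.

\bibitem[HSS20]{HSS20}
J.~Huang, M.~Sabok and F.~Shinko, \emph{Hyperfiniteness of boundary actions of cubulated hyperbolic groups}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2453--2466.

\bibitem[JKL02]{JKL02}
S.~Jackson, A.~S.~Kechris and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[Kai04]{Kai04}
V.~A.~Kaimanovich, \emph{Boundary amenability of hyperbolic spaces}, Discrete geometric analysis, Contemp. Math., vol.~347, Amer. Math. Soc., 2004, 83--111.

\bibitem[Kar25]{Kar25}
C.~Karpinski, \emph{Hyperfiniteness of boundary actions of relatively hyperbolic groups}, Groups Geom. Dyn. (2025).

\bibitem[KM26]{KM26}
C.~Karpinski and B.~Miraftab, \emph{Hyperfiniteness of boundary actions via tree decompositions}, preprint (2026), arXiv:2608.14748.

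\bibitem[KST99]{KST99}
A.~S.~Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[LS93]{LS93}
N.~Linial and M.~Saks, \emph{Low diameter graph decompositions}, Combinatorica \textbf{13} (1993), 441--454.

\bibitem[MS20]{MS20}
T.~Marquis and M.~Sabok, \emph{Hyperfiniteness of boundary actions of hyperbolic groups}, Math. Ann. \textbf{377} (2020), 1129--1153.

\bibitem[MY02]{MY02}
I.~Mineyev and G.~Yu, \emph{The Baum--Connes conjecture for hyperbolic groups}, Invent. Math. \textbf{149} (2002), 97--122.

\bibitem[NV25]{NV25}
P.~Naryshkin and A.~Vaccaro, \emph{Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups}, Math. Ann. \textbf{392} (2025).

\bibitem[OOS09]{OOS09}
A.~Yu.~Olshanskii, D.~V.~Osin and M.~V.~Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. \textbf{13} (2009), 2051--2140.

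\bibitem[Oya24]{Oya24}
K.~Oyakawa, \emph{Hyperfiniteness of boundary actions of acylindrically hyperbolic groups}, Forum Math. Sigma \textbf{12} (2024), e32.

\bibitem[PS21]{PS21}
P.~Przytycki and M.~Sabok, \emph{Unicorn paths and hyperfiniteness for the mapping class group}, Forum Math. Sigma \textbf{9} (2021), e36.

\bibitem[QR22]{QR22}
Y.~Qing and K.~Rafi, \emph{Sublinearly Morse boundary I: CAT(0) spaces}, Adv. Math. \textbf{404} (2022), 108442.

\bibitem[QRT24]{QRT24}
Y.~Qing, K.~Rafi and G.~Tiozzo, \emph{Sublinearly Morse boundary, II: Proper geodesic spaces}, Geom. Topol. \textbf{28} (2024), 1829--1889.

\end{thebibliography}

\end{document}
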